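\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{problem}[subsection]{Problem}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DDD}{{\mathcal D}}
\newcommand{\mm}{{\mathfrak m}}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}
\title{Real links of terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
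\maketitle

\section*{Introduction}
In this paper we determine the connected real links of isolated
Gorenstein terminal singularities of dimension four: they are exactly the
closed connected orientable $3$-manifolds (Theorem~\ref{main}). In every
dimension $n\ge5$ we realize every finitely presented group as the
fundamental group of such a link (Theorem~\ref{groups}). All our
singularities are complete intersections with tangent cone
$\{xy=ab=0\}$, and all of them appear on minimal models of smooth real
varieties (Corollary~\ref{models}).

To apply the Minimal Model Program to real varieties one has to know the
topology of the real locus near a terminal point. Koll\'ar studied this
problem for threefolds \cite{K1}, as the first step of his work on the Nash
conjecture \cite{K2}. In particular he obtained all closed connected
orientable surfaces as links \cite[4.4]{K1}. His method rests on the
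classification of terminal singularities, which is not available in higher
dimensions, and we know of no earlier general result there. Akbulut and King
\cite{AK} realized every manifold which bounds as the link of an isolated
singular point of a real algebraic set, but without control of the complex
singularity. On the other hand, the real link of a cone over a Fano manifold
is a double cover of the real locus of this manifold. By a theorem of Viterbo
and Eliashberg \cite{Kh}, \cite{EGH}, in dimension $\ge3$ such a real locus has
no negatively curved component. Our result shows that this restriction has no
analog for links of terminal fourfold points (Example~\ref{hyperbolic}).
Disconnected links and non-Gorenstein singularities are not treated here, and
for $n\ge5$ we do not obtain a complete list (see Problem~\ref{problem}).

Terminality is checked by adjunction on the exceptional divisor of one
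blow-up, a technique of Shokurov \cite{Sh} and Prokhorov \cite{Pr}. As in the
constructions of complex singularities in \cite{K3} and \cite{KK}, this divisor
is reducible. It depends only on the quadratic parts of the equations, so the
higher terms are free. We use them to present the link as a double branched
cover of a sphere, modified by a surgery on just one of the two sheets
(Proposition~\ref{realize}). The connection between surgery and double branched
covers goes back to Montesinos \cite{Mo}, and smoothing real nodes with
independent signs is a classical device of Brusotti.

\section{Preliminary results}
All varieties are defined over $\RR$. The words smooth, isolated, terminal and
factorial refer to the complexification. We use the terminology of \cite{KM}
for singularities of pairs (lc means log canonical) and that of \cite{GS} for
framed links. The ideal of the origin in a polynomial ring is denoted by
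$\mm$.

\begin{definition}
A \textit{distance function} on $\RR^N$ is a proper polynomial $\Delta\ge0$
which vanishes only at the origin. The \textit{real link} of an isolated
singularity $0\in X\subset\AA^N$ is the closed manifold
$X(\RR)\cap\{\Delta=\eta\}$, where $0<\eta\ll1$. Up to homeomorphism it does not
depend on $\Delta$ and $\eta$ \cite{Du}.

A pair of real polynomials $F=(F_1,F_2)$ has \textit{regular link} $M$ (with
respect to $\Delta$) if, for all small $\eta>0$, the point $(0,0,\eta)$ is a
regular value of $(F_1,F_2,\Delta)$ and the fiber over it is homeomorphic to
$M$.
\end{definition}

\begin{theorem}[{\cite{Kap}, \cite[5.7.14]{GS}}]
\label{kaplan}
Every closed connected orientable $3$-manifold is the result of surgery on a
link in $S^3$ with even framings.
\end{theorem}

\begin{theorem}[Inversion of Adjunction {\cite{Kaw}}]
\label{inv}
Let $S$ be a reduced divisor on a normal complex variety $Y$ such that $K_Y+S$
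is $\QQ$-Cartier, and let $S^\nu$ be its normalization. Then $(Y,S)$ is lc near
$S$ if and only if $(S^\nu,\Diff_{S^\nu}(0))$ is lc.
\end{theorem}

\begin{proposition}
\label{terminal}
Let $x,y,a,b$ be four of the coordinates on $\AA^{n+2}$, $n\ge4$, and let
$$
X=\{xy=g_1,\ ab=g_2\},\qquad g_1,g_2\in\mm^3.
$$
If the singularity $(X\ni0)$ is isolated, then it is Gorenstein, factorial and
terminal, with minimal log discrepancy $n-2$.
\end{proposition}
\begin{proof}
We work over $\CC$. The initial forms $xy$, $ab$ form a regular sequence. Hence
$(X\ni0)$ is a complete intersection of dimension $n$ with tangent cone
$\{xy=ab=0\}$. It is factorial by \cite[XI, 3.14]{Gr}, being smooth in
codimension three. Let $\pi\colon Y\to X$ be the blow-up of the origin. Then $Y$
is a local complete intersection, and its exceptional Cartier divisor
$S=\{xy=ab=0\}\subset\PP^{n+1}$ is reduced. So $Y$ is smooth in codimension one,
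hence normal. The adjunction formula gives
$$
K_Y+S=\pi^*K_X+(n-2)S.
$$
The normalization of $S$ consists of four copies of $\PP^{n-1}$. On each of them
the different is the conductor, that is, a pair of hyperplanes. By
Theorem~\ref{inv} the pair $(Y,S)$ is lc. Thus the log discrepancy of a divisor
$E$ over $0\in X$ is at least $(n-2)\ord_E(S)\ge n-2>1$, and it equals $n-2$ for
the components of $S$.
\end{proof}

The next two lemmas allow us to replace small parameters by terms of high
order and to disregard non-real singular points.

\begin{lemma}
\label{substitute}
Let $f_1,f_2,h$ be real polynomials. Assume that for every small $\eta>0$ and
all $s>0$ which are small enough in terms of $\eta$, the point $(0,0,\eta)$ is a
regular value of $(f_1+sh,f_2,\Delta)$ with fiber homeomorphic to $M$. Then
$(f_1+\Delta^lh,f_2)$ has regular link $M$ for $l\gg0$.
\end{lemma}
\begin{proof}
Let $s_0(\eta)\le1$ be the largest number such that the value is regular for all
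$0<s<s_0(\eta)$. By Ehresmann's theorem the fiber is homeomorphic to $M$ for all
these $s$. The function $s_0$ is positive and semialgebraic. Therefore there is
an $l$ with $\eta^l<s_0(\eta)$ for all small $\eta$ \cite[\S2.6]{BCR}. On
$\{\Delta=\eta\}$ the polynomials $f_1+\Delta^lh$ and $f_1+\eta^lh$ agree, and
their differentials agree modulo $d\Delta$.
\end{proof}

\begin{lemma}
\label{isolate}
Let $F_1,F_2\in\mm\subset\RR[z_1,\dots,z_{n+2}]$ have regular link $M$. For
$e\gg0$ and general real numbers $c_{ij}$, the homogenizations of
$$
F_i+\sum_j c_{ij}z_j^e,\qquad i=1,2,
$$
define a complete intersection $X\subset\PP^{n+2}$ which is smooth outside the
origin. Its real link at the origin is homeomorphic to $M$.
\end{lemma}
\begin{proof}
The monomials $z_j^e$ have no common zero in $\PP^{n+2}$ except the origin, so
the first assertion is Bertini's theorem. Let $\Theta_F$ be the sum of the
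squares of $F_1$, $F_2$ and of the $3\times3$ minors of the Jacobian matrix of
$(F_1,F_2,\Delta)$. It is positive on a punctured neighborhood of the origin. By
the \L ojasiewicz inequality $\Theta_F\ge|z|^\kappa$ near the origin for some
$\kappa$. Put $F_i^\tau=F_i+\tau\sum c_{ij}z_j^e$. Then
$\Theta_{F^\tau}=\Theta_F+O(|z|^{e-1})$ uniformly in $\tau\in[0,1]$. If
$e>\kappa+1$, all the $\Theta_{F^\tau}$ are positive on a common punctured
neighborhood. Ehresmann's theorem now identifies the links for $\tau=0$ and
$\tau=1$.
\end{proof}

We also recall a standard fact of Morse theory.

\begin{lemma}
\label{morse}
Let $f$ be a smooth function on a manifold. Assume that $\{f=0\}$ is compact and
that the critical points of $f$ on it (the \emph{nodes}) are non-degenerate. Let
$h$ be a smooth function which does not vanish at the nodes. For small $s>0$
the equation $f+sh=0$ is regular near $\{f=0\}$, and the manifold it defines
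there depends only on the signs of $h$ at the nodes. Reversing some of the signs
changes this manifold by surgery on the corresponding vanishing spheres.
\end{lemma}
\begin{proof}
Near a node choose coordinates with $-f/h=|z'|^2-|z''|^2$. The equation becomes
$|z'|^2-|z''|^2=s$. The \textit{vanishing sphere} is $\{|z'|^2=s,\ z''=0\}$,
framed by $z''$, and passing from $s$ to $-s$ is surgery on it. Away from the
nodes the family is trivial. Two functions $h$ with the same signs are joined by
a segment of such functions.
\end{proof}

\section{Definitions, examples and properties of doubles}

\begin{definition}
Let $A$ be a compact two-sided hypersurface with boundary in a closed manifold
$L$. Cut two copies of $L$ along $A$ and glue them crosswise. The result
$\DDD(L,A)$ is a double cover of $L$ branched along $\partial A$; we call it the
\textit{double}. The two copies of $L\setminus A$ are its \textit{sheets}. For a
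framed submanifold $U\subset L\setminus A$ which is a union of spheres, let
$\DDD(L,A,U)$ be the result of surgery on the copy of $U$ in the first sheet.
When $L$ is the sphere $S^{n-1}=\RR^{n-1}\cup\{\infty\}$ we write $\DDD(A)$ and
$\DDD(A,U)$.
\end{definition}

The move used in the following lemma is well known; it is the basic clasper of
\cite{Ha}.

\begin{lemma}
\label{hopf}
Every closed connected orientable $3$-manifold $M$ is the result of surgery on a
link $U\cup V\subset S^3$ with all framings zero, where $U$ is an unlink and $V$
is a split union of Hopf links.
\end{lemma}
\begin{proof}
Take a link as in Theorem~\ref{kaplan} and a diagram of it whose blackboard
framing is the given one. Each component has even writhe. Crossing changes turn
the diagram into a diagram of an unlink, and the writhes remain even. Inserting
two opposite curls does not affect the framed link, and changing one of the two
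new crossings alters the writhe by $\pm2$. So we may assume that a set of
crossing changes produces a $0$-framed unlink.

In a small ball around each of these crossings add a $0$-framed meridian $c$ of
the lower strand and a $0$-framed meridian $c'$ of $c$. This pair cancels, so the
manifold is unchanged. Now slide the upper strand over $c$. This changes the
crossing, and the framing is still the blackboard one. The circles $c$, $c'$ form
a Hopf link inside the ball.
\end{proof}

\begin{proposition}
\label{universal}
For every closed connected orientable $3$-manifold $M$ there are a $0$-framed
unlink $U\subset S^3$ and a compact connected orientable surface
$A\subset S^3\setminus U$ with non-empty boundary such that
$$
\DDD(A)\simeq S^3,\qquad \DDD(A,U)\simeq M.
$$
\end{proposition}
\begin{proof}
Let $U\cup V$ be as in Lemma~\ref{hopf}, where $V$ consists of $l$ Hopf links.
Let $A$ be the standard Heegaard surface of genus $l$ with an open disc removed.
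It carries a standard system of curves $\lambda_i,\mu_i$, where the $\lambda_i$
bound discs above $A$ and the $\mu_i$ bound discs below $A$. Put
$W=A\times[-1,1]$ and let $E$ be the closure of $S^3\setminus W$. The curves
$\lambda_i\times\{-1/2\}$ and $\mu_i\times\{1/2\}$ form a split union of $l$ Hopf
links, and their surface framings are zero. We identify this link with $V$.
Since $W$ is a regular neighborhood of the union of $V$ and some arcs, we may
assume that $U\subset E$.

The manifold $E$ is a handlebody with meridians $\lambda_i\times\{1\}$,
$\mu_i\times\{-1\}$. The double $\DDD(A)$ consists of two copies of $E$ glued by
the reflection $(z,\tau)\mapsto(z,-\tau)$ of $\partial W$. In other words, it is
obtained from the first copy by attaching a handlebody with meridians
\begin{equation}
\label{meridians}
\lambda_i\times\{-1\},\quad \mu_i\times\{1\},\qquad i=1,\dots,l.
\end{equation}
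Let $W'$ be the result of surgery on $V\subset W$. The curves
\eqref{meridians} bound disjoint discs in $W'$, each made of a vertical annulus
and a meridian disc of a new solid torus. Cutting $W'$ along these discs gives
$W$ with $2$-handles attached along the curves \eqref{meridians}. These handles
cancel the $2l$ one-handles of $W$, so we get a ball. Hence $W'$ is also a
handlebody with meridians \eqref{meridians}, and there is a homeomorphism
$\DDD(A)\simeq E\cup W'$ which is the identity on the first copy of $E$.
Therefore $\DDD(A)$ is the result of surgery on $V$, which is $S^3$, and
$\DDD(A,U)$ is the result of surgery on $U\cup V$.
\end{proof}

For the algebraic construction $A$ and $U$ must be in a special position.

\begin{example}
\label{model}
Let $n\ge4$ and $u=(u_1,\dots,u_{n-3})$. Fix integers $g\ge r\ge0$ and disjoint
balls
$$
J_j=\{|u-c_j|^2\le2\}\subset\{u_1>2\},\qquad j=1,\dots,g.
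$$
Choose a smooth function $p(u)$ which equals $u_1$ on $\{u_1\le1\}$ and outside a
compact set, equals $|u-c_j|^2-1$ near $J_j$, and is greater than $1$ outside
$\{u_1\le1\}\cup\bigcup J_j$. On the space $\RR^{n-1}$ with coordinates $(x,y,u)$
put
$$
v=p(u)-xy,\qquad N_g=\{v=0\},
$$
$$
U_j=\{x=-y,\ u\in J_j,\ v=1\}=\{x=-y,\ x^2+|u-c_j|^2=2\}.
$$
Then $N_g$ is a smooth connected hypersurface. The spheres $U_j$ have codimension
two, miss $N_g$, and bound disjoint balls $B_j$ in the hyperplane $\{x=-y\}$. We
frame them by the normal vector $(1,1,0)$ of this hyperplane and put
$U=U_1\cup\dots\cup U_r$. For $n=4$ this is a $0$-framed unlink.
\end{example}

\begin{lemma}
\label{position}
Let $n=4$ and fix $r$. A compact connected orientable surface
$A\subset\RR^3\setminus U$ with non-empty boundary is isotopic in
$\RR^3\setminus U$ to a subsurface of $N_g$, provided $g$ is large.
\end{lemma}
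\begin{proof}
Number the intervals $J_j$ from left to right. The function $p$ has $2g+1$ simple
zeros, so $N_g$ has genus $g$. It meets every large sphere transversally in one
circle. Let $\alpha_j$ be the circle $N_g\cap\{x=-y\}$ over $[c_j-1,c_j+1]$. Let
$\beta_j$ be the circle $N_g\cap\{x=y\}$ over the adjacent interval on the left,
where $p\ge0$. The circles $\alpha_j$ bound disjoint discs in $\{v\le0\}$ and the
circles $\beta_j$ bound disjoint discs in $\{v\ge0\}$. In the sequence
$\beta_1,\alpha_1,\dots,\beta_g,\alpha_g$ neighbors meet transversally once and
other pairs are disjoint. Successively slide the disc of $\beta_{j+1}$ over that of
$\beta_j$ along an arc of $\alpha_j$. After this $\beta_j$ meets only $\alpha_j$.
Hence $N_g$ is an unknotted plane with $g$ trivial handles. Since $U_j$ is a
push-off of $\alpha_j$ into $\{v>0\}$, it is a core of the $j$-th handle of the
region $\{v\ge0\}$.

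In particular, $N_r$ has a neighborhood $N_r\times(-1,1)$ whose complement is a
graph (with two unbounded edges) containing $U$. Present $A$ as a disc with thin
bands. By general position we can move it into this neighborhood. Make the disc
horizontal. Since $A$ is orientable, the bands have only full twists, and we
replace these by curls. Now $A$ projects to $N_r$ by an immersion with finitely
many crossings of bands. At each crossing add to $N_r$ a small trivial handle
which carries the upper band. The surface so obtained contains an isotopic copy
of $A$. The result of adding a given number of trivial handles to a connected
surface is unique up to isotopy. So this surface is isotopic in
$\RR^3\setminus U$ to some $N_g$.
\end{proof}

\begin{proposition}
\label{presentation}
Let $n\ge5$ and let $\Gamma$ be a finitely presented group with $r$ generators.
There is a compact connected submanifold $A\subset N_r$ of codimension zero such
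that
$$
\pi_1(\DDD(A))=1,\qquad \pi_1(\DDD(A,U))\simeq\Gamma.
$$
\end{proposition}
\begin{proof}
The group $\pi_1(S^{n-1}\setminus U)$ is free of rank $r$, and the word of a loop
is read from its intersections with the balls $B_j$. Since $n-3\ge2$, we can join
the hyperplane $\{u_1=0\}$ to the sphere $\{|u-c_j|=1\}$ by an arc, transversal to
both, on whose interior $p>0$. The circle $N_r\cap\{x=y\}$ over this arc crosses
$B_j$ once and misses the other balls. It also meets the connected set
$\{x=y=u_1=0\}\subset N_r$, which misses all the balls. Hence
$\pi_1(N_r)\to\pi_1(S^{n-1}\setminus U)$ is surjective. As $\dim N_r\ge3$, the
relators of $\Gamma$ are represented by an embedded wedge of circles in $N_r$. Let
$A$ be its regular neighborhood in $N_r$.

Let $W=A\times[-1,1]$ and let $E$ be the closure of $S^{n-1}\setminus W$. Here $W$
is a regular neighborhood of a graph of codimension at least three. So $E$ is
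simply connected, $\pi_1(E\setminus U)=\pi_1(S^{n-1}\setminus U)$, and
$\partial W$ is connected with $\pi_1(\partial W)=\pi_1(A)$. Surgery on $U$ fills
in the exterior of $U$ with copies of $D^{n-2}\times S^1$, which does not change
the fundamental group. Both $\DDD(A)$ and $\DDD(A,U)$ are obtained by attaching a
second copy of $E$ along $\partial W$. The assertion follows from van Kampen's
theorem.
\end{proof}

\section{The construction of singularities}
In this section we use the notation of Example~\ref{model} and prove the
following.

\begin{proposition}
\label{realize}
Let $n\ge4$ and let $A_0\subset N_g$ be a compact connected submanifold of
codimension zero. There is a real complete intersection $X\subset\PP^{n+2}$ of
dimension $n$ such that
\begin{enumerate}
\item $K_X$ is ample and $X$ has exactly one singular point $0$;
\item near $0$ it has the form given in Proposition~\ref{terminal};
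\item the real link of $(X\ni0)$ is homeomorphic to a connected sum
$\DDD(A_0,U)\,\#\,\DDD(A_0)$.
\end{enumerate}
\end{proposition}

The first equation will describe a sphere in which the components of $U$ are
contracted to nodes. The second one will produce the double. The second summand
in (iii) is caused by the antipodal symmetry of homogeneous polynomials.

Let $\xi=(u,v,t)$ be coordinates on $\RR^{n-1}$ and let $\Xi$ be the unit sphere.
We identify the hemisphere $\{t>0\}$ with the space $\{t=1\}$ by central
projection. The graph $\{v=p(u)\}$ in this hemisphere, its antipodal image and the
set $\{u_1=v,\ t=0\}$ together form a smooth hypersurface $Z\subset\Xi$. Near
$\{t=0\}$ it coincides with $\{u_1=v\}$. We call the side which contains
$\{v<p(u),\ t=1\}$ positive. The discs
$$
T_j=\{u\in J_j,\ v=1,\ t=1\},\qquad j=1,\dots,r,
$$
lie on the negative side and have their boundaries on $Z$.

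\begin{lemma}
\label{G}
There is a homogeneous polynomial $G(\xi)$ of odd degree $k\ge3$ with the
following properties on $\Xi$, where $R=v|\xi|^{k-1}$.
\begin{enumerate}
\item The critical points of $G$ on $\{G=0\}$ are $\pm P_1,\dots,\pm P_r$, with
$v>0$ and $t>0$ at $P_j$. In suitable coordinates
$(z,\zeta)\in\RR^{n-3}\times\RR$ near $P_j$ we have $G/R=|z|^2-\zeta^2$.
\item Zero is a regular value of the restrictions of $G$ to $\{v=0\}$, $\{t=0\}$
and $\{v=t=0\}$.
\item For small $s>0$ there is a diffeomorphism of $\Xi$ which preserves the signs
of $v$ and $t$, takes the positive side of $Z$ to $\{G-sR>0\}$, and takes each
$T_j$ to the disc $\{\zeta=0,\ |z|^2\le s\}$ at $P_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $\partial T_j$ the hypersurface $Z$ is a cylinder. Shrink $T_j$ to its center
$P_j$, inside $\{v>0,\ t>0\}$, so that the cylinder is pinched to a quadratic
cone. Do the same at the antipodal discs. The pinched hypersurface is the zero set
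of an odd smooth function $G_0$ which has non-degenerate critical points at
$\pm P_j$, is regular at its other zeros, and is positive on the positive side.
On $\Xi$ we have $R=v$, so subtracting $sR$ opens all the pinched necks again.
Thus $G_0$ satisfies (i)--(iii).

Approximate $G_0$ in the $C^2$ topology by an odd polynomial. After a small odd
correction its $1$-jets at $\pm P_j$ vanish. Multiplying the homogeneous
components by powers of $|\xi|^2$ we get a homogeneous polynomial $G$ of odd
degree $k\ge3$. If the approximation is close, all functions on the segment from
$G_0$ to $G$ satisfy (i) and (ii). By the Morse lemma with parameters, their
smoothed zero sets and the discs in (iii) vary by an isotopy, which is transversal
to $\{v=0\}$, $\{t=0\}$ and $\{v=t=0\}$. This gives (iii) for $G$.
\end{proof}

Consider $\RR^{n+1}$ with coordinates $(x,y,u,v,t)$. Give $y$ the weight $k-1$ and
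the other variables the weight $1$. Put
$$
f=xy-G(\xi),\qquad \delta=y^2+(x^2+|\xi|^2)^{k-1},\qquad \Sigma=\{\delta=1\}.
$$
Both polynomials are weighted homogeneous. The element $-1\in\RR^*$ acts by the
involution $\sigma$ which fixes $y$ and changes the signs of the other variables.
By Lemma~\ref{G} the function $f|_\Sigma$ has $2r$ nodes, lying in $\{x=y=0\}$
over $\pm P_j$, and no other critical points on its zero set. For small $s>0$ put
$$
L=\Sigma\cap\{f+sR=0\},\qquad N=L\cap\{v=0\},\qquad C=N\cap\{t=0\}.
$$
These are manifolds cut out transversally. They are invariant under $\sigma$, and
$N$ and $C$ do not depend on $s$.

\begin{lemma}
\label{L}
\begin{enumerate}
\item There is a diffeomorphism $\RR^{n-1}\to L\cap\{t>0\}$ which takes $N_g$ to
$N\cap\{t>0\}$ and takes $U_j$, $j\le r$, to the framed vanishing sphere of the
node over $P_j$.
\item There is a homeomorphism $L\to S^{n-1}$ which takes $L\cap\{t\ge0\}$ to a
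hemisphere and $C$ to a great sphere of codimension two.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $G_s=G-sR$. We regard $L$ as the set of $\RR_{>0}$-orbits in
$\{xy=G_s\}\setminus\{0\}$.

(i) The part $\{t>0\}$ is the hypersurface $\{xy=G_s(u,v,1)\}$. The diffeomorphism
$\theta$ of Lemma~\ref{G}~(iii) satisfies $G_s(\theta(u,v),1)=\lambda\,(p(u)-v)$
for a smooth function $\lambda(u,v)>0$. The required map is
$$
(x,y,u)\longmapsto\bigl(\sqrt\lambda\,x,\sqrt\lambda\,y,\theta(u,v)\bigr),
\qquad v=p(u)-xy.
$$
Indeed, it preserves the sign of $v$, the condition $x=-y$ and the direction
$(1,1)$ along $\{x=-y\}$. Near the node over $P_j$ we have
$$
-f/R=|z|^2+\frac{(x-y)^2}{4R}-\zeta^2-\frac{(x+y)^2}{4R}.
$$
So the vanishing sphere is the set $\{x=-y\}$ over the disc $\theta(T_j)$, and
its framing is determined by the direction $(1,1)$.

(ii) An isotopy supported in $\{t\ne0\}$ moves $Z$ to $\{u_1=v\}$. A linear change
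of $u_1$ then takes it to $\{u_1=0\}$. Hence there is a diffeomorphism $\psi$ of
$\Xi$ which preserves the sign of $t$ and the set $\{v=t=0\}$ and satisfies
$G_s\circ\psi=\lambda u_1$ with $\lambda>0$. For $\varrho\ge0$ and $\omega\in\Xi$
send $(x,y,\varrho\omega)$ to
$(x,y,\varrho\lambda(\omega)^{-1/k}\psi(\omega))$. This is an
$\RR_{>0}$-equivariant homeomorphism from $\{xy=u_1|\xi|^{k-1}\}$ onto
$\{xy=G_s\}$. Finally, $u_1|\xi|^{k-1}$ increases strictly from $-\infty$ to
$\infty$ as a function of $u_1$. So forgetting $u_1$ maps the first hypersurface
homeomorphically onto $\RR^n$, and it preserves the coordinates $v$ and $t$.
\end{proof}

From now on we consider $A_0$ and $U$ as subsets of $L\cap\{t>0\}$.

\begin{lemma}
\label{H}
There is a weighted homogeneous polynomial $H(x,y,u,t)\in\mm^3$ of degree
$\nu\ge3$ such that zero is a regular value of $H|_N$ and, for
$A=N\cap\{H\le0\}$,
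$$
\DDD(L,A,U)\simeq\DDD(A_0,U)\,\#\,\DDD(A_0).
$$
\end{lemma}
\begin{proof}
The involution $\sigma$ has two fixed points on $N$. They lie on the $y$-axis and
belong to $C$. Attach to $A_0$ a thin tube in $N\cap\{t\ge0\}$ which runs from
$\partial A_0$ to $C$ and meets $C$ transversally in a small ball $I$ with
$I\cap\sigma I=\emptyset$. Call the result $A_1$. Let $A'$ be the union of $A_1$
and the closure of $(N\cap\{t\le0\})\setminus\sigma A_1$, with corners rounded
symmetrically. Then $\sigma A'$ is the closure of $N\setminus A'$, and
$A'=\{t\le0\}$ near the two fixed points.

The submanifold $\partial A'\subset L$ is the connected sum of $\partial A_0$,
$C$ and $\sigma(\partial A_0)$. The decomposing spheres are $\{t=\pm\tau\}$ for a
small $\tau>0$; each of them meets $\partial A'$ in the boundary of a
cross-section of a tube. Hence $\DDD(L,A')$ is the connected sum of the three
corresponding double branched covers of the sphere. The first and the third are
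$\DDD(A_0)$. The second is a sphere by Lemma~\ref{L}~(ii). The ball $\{t\ge\tau\}$
contains $U$, and inside it $A'$ is just $A_0$ with a tube attached. So the copy
of $U$ in one sheet of $\DDD(L,A')$ is the copy of $U$ in one sheet of the first
summand. This proves the formula with $A'$ in place of $A$.

Choose a smooth function $\varphi$ on $N$ with regular value zero such that
$A'=\{\varphi\le0\}$, $\varphi\circ\sigma=-\varphi$, and $\varphi=t$ near the
fixed points. It remains to approximate $\varphi$ in the $C^1$ topology by a
polynomial $H$ of the required kind, since then a small isotopy takes $A'$ to
$A$. Put $q=x^2+|u|^2+t^2$ and let $z$ run through the variables $x,u_i,t$. Then
$$
\varphi=t+\sum_z z\chi_z,\qquad \chi_z=z(\varphi-t)/q.
$$
The functions $\chi_z$ are smooth and $\sigma$-invariant, and they vanish near the
fixed points. Let $\Phi$ be the map on $N$ given by all monomials of weighted
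degree $2(k-1)$ in $x,y,u,t$. The monomials without $y$ determine $(x,u,t)$ up to
sign, and $yq^{(k-1)/2}$ then determines $y$ wherever $q\ne0$. So $\Phi$ induces
an embedding of $(N\cap\{q\ne0\})/\sigma$, whose image misses the image of the
fixed points. Therefore each $\chi_z$ is a smooth function of $\Phi$, and it can
be $C^1$-approximated by a polynomial in $\Phi$. Substitute these polynomials in
the formula for $\varphi$ and multiply the terms by powers of $\delta|_{v=0}$,
which equals $1$ on $N$. We obtain a weighted homogeneous polynomial $H$ of degree
$\nu=1+2l(k-1)$ for some $l\ge1$. It lies in $\mm^3$ because no weight exceeds
$k-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{realize}]
We work on $\RR^{n+2}$ with coordinates $(x,y,u,t,a,b)$ and substitute
$v=a^2-b^2$ everywhere. Put
\begin{gather*}
f_1=xy-G(u,a^2-b^2,t),\qquad f_2=2ab-H(x,y,u,t),\\
h=a^2-b^2-a,\qquad \Delta=\delta+f_2^2.
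\end{gather*}
A bound on $\Delta$ bounds $x,y,u,t$ and $a^2-b^2$, and then also $ab$. In the
same way $\Delta=0$ only at the origin. So $\Delta$ is a distance function.

Fix a small $\rho>0$ and let $\eta=\rho^{2(k-1)}$,
$\Omega=\{f_2=0,\ \Delta=\eta\}$. Write $w=a+ib$ and
$(x,y,u,v,t)=\rho\cdot P$ with $P\in\Sigma$, using the weighted action. Then
$$
\Omega=\bigl\{(P,w)\in\Sigma\times\CC\ :\ w^2=\rho\,v(P)+i\rho^\nu H(P)\bigr\},
$$
and $f_1=\rho^kf(P)$ on this compact set. Where $w\ne0$, the projection
$\Omega\to\Sigma$ is a local diffeomorphism. If $w=0$ and $f(P)=0$, then
$P\in\partial A$, and $df$, $dv$, $dH$ are independent on $\Sigma$ at $P$. Hence
$\Omega$ is cut out transversally near $\{f=0\}$, and the critical points of
$f|_\Omega$ on its zero set are the $4r$ points over the nodes of $f|_\Sigma$.
They are non-degenerate. We compare two ways of smoothing them.

The first one is $\Omega\cap\{f+sR=0\}$, the part of $\Omega$ over $L$. The
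function $\rho v+i\rho^\nu H$ on $L$ takes values in the ray $-i\,\RR_{\ge0}$
exactly on $A$. Its square root has two branches on $L\setminus A$, which are
interchanged across $A$. Thus this manifold is $\DDD(L,A)$. Take for the first
sheet the branch with $-\pi/4<\arg w<3\pi/4$. Over $\{v>0\}$ it is the branch with
$a>0$. By Lemma~\ref{L}~(i), the copy of $U$ in the first sheet consists of the
framed vanishing spheres of the nodes with $v>0$ and $a>0$.

The second one is $\Omega\cap\{f_1+sh=0\}$. Consider the sign of
$h=\rho\,v(P)-a$ at a node, for small $\rho$.
\begin{itemize}
\item If $v(P)>0$, then $R>0$ and $a^2\ge\rho\,v(P)$. So $|a|>\rho\,v(P)$ and $h$
has the sign of $-a$.
\item If $v(P)<0$, then $R<0$ and $b^2\ge\rho|v(P)|$. So
$|a|=\rho^\nu|H(P)|/(2|b|)=O(\rho^{\nu-1/2})$ and $h<0$.
\end{itemize}
Thus $h$ and $R$ have opposite signs exactly at the nodes with $v>0$ and $a>0$. By
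Lemma~\ref{morse}, for small $s>0$ the point $(0,0,\eta)$ is a regular value of
$(f_1+sh,f_2,\Delta)$, and the fiber is $\DDD(L,A,U)$.

By Lemmas~\ref{substitute} and \ref{H}, for $l\gg0$ the pair
$(f_1+\Delta^lh,f_2)$ has regular link $\DDD(A_0,U)\,\#\,\DDD(A_0)$. Modulo
$\mm^3$ this pair is $(xy,2ab)$. Let $X$ be the variety given by
Lemma~\ref{isolate}. It satisfies (ii) and (iii). Its canonical sheaf is
$\mathcal O_X(2e-n-3)$, which is ample for $e\gg0$.
\end{proof}

\section{On the topology of real links}

\begin{theorem}
\label{main}
For a closed connected $3$-manifold $M$ the following are equivalent:
\begin{enumerate}
\item $M$ is orientable;
\item $M$ is homeomorphic to the real link of an isolated factorial terminal
singularity $\{xy=g_1,\ ab=g_2\}\subset\AA^6$ with $g_1,g_2\in\mm^3$;
\item $M$ is homeomorphic to the real link of an isolated Gorenstein terminal
singularity of dimension four.
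\end{enumerate}
\end{theorem}
\begin{proof}
First we prove (i) $\Longrightarrow$ (ii). Take $A$ and $U$ as in
Proposition~\ref{universal}. After an isotopy of $S^3$ we may assume that $U$ is
the framed unlink of Example~\ref{model} and that $\infty\notin A$. By
Lemma~\ref{position} we may also assume that $A\subset N_g$.
Proposition~\ref{realize} gives a singularity with real link
$$
\DDD(A,U)\,\#\,\DDD(A)\simeq M\,\#\,S^3\simeq M.
$$
It is factorial and terminal by Proposition~\ref{terminal}.

Clearly (ii) implies (iii). To see (iii) $\Longrightarrow$ (i), take a local
generator of the canonical sheaf defined over $\RR$. It gives a volume form on a
punctured neighborhood of the point in the real locus. The link is a two-sided
hypersurface in this oriented manifold.
\end{proof}

\begin{theorem}
\label{groups}
Let $n\ge5$ and let $\Gamma$ be a finitely presented group. There is an isolated
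factorial terminal complete intersection singularity of dimension $n$, with
minimal log discrepancy $n-2$, whose real link is connected and has fundamental
group $\Gamma$.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{presentation}, \ref{realize} and \ref{terminal}.
\end{proof}

In contrast, the link of the complex points of an isolated log terminal
singularity has finite fundamental group \cite{Br}. The following shows that the
real Minimal Model Program cannot avoid the singularities we have constructed.

\begin{corollary}
\label{models}
For every closed connected orientable $3$-manifold $M$ there is a smooth real
projective fourfold with a unique minimal model, such that this model has exactly
one singular point and the real link of this point is $M$. The same holds in
dimension $n\ge5$ for the links constructed in Theorem~\ref{groups}.
\end{corollary}
\begin{proof}
The variety $X$ of Proposition~\ref{realize} is factorial and terminal, and $K_X$
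is ample. So it is the canonical model of any of its resolutions. Every minimal
model has a crepant birational morphism onto $X$. This morphism is small because
$X$ is terminal, and then it is an isomorphism because $X$ is factorial.
\end{proof}

\begin{example}
\label{hyperbolic}
Every closed connected orientable hyperbolic $3$-manifold is the real link of a
terminal fourfold singularity of multiplicity $4$ and embedding dimension $6$. The
same is true of the Poincar\'e sphere and of the orientable Sol manifolds.
\end{example}

\begin{remark}
The embedding dimension $6$ in Theorem~\ref{main} cannot be lowered. The real link
of a hypersurface singularity in $\AA^5$ lies in $S^4$. By Hantzsche's theorem
\cite{Hz} the torsion of its first homology group has the form $T\oplus T$. This
excludes, for instance, $\RR\PP^3$.
\end{remark}

\begin{problem}
\label{problem}
Describe the disconnected and the non-orientable real links of terminal fourfold
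singularities. For $n\ge5$, is every closed connected $(n-1)$-manifold which bounds
a parallelizable manifold the real link of an isolated terminal complete
intersection singularity?
\end{problem}

\end{document}
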